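\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CU}{{\mathcal{U}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A first moment proof of the phase transition\\ in levelset percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be a homogeneous Poisson process in $\BR^d$, let $l$ be a
non-increasing attenuation function, and let $\Psi(y)=\sum_{x\in\eta}l(|x-y|)$.
Broman and Meester showed that the high level sets of $\Psi$ do not percolate
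when $\int_1^\infty r^{d-1}l(r)\,dr$ converges, and that $\Psi$ is infinite
everywhere when it diverges.

We give a short, elementary proof of this theorem in full generality.
The high level sets of all these fields lie in a single random union of boxes
which does not depend on $l$, and one first moment computation shows that this
union does not percolate. The proof also gives the explicit bound
$h_c\leq\sum_{n\geq1}l(n^{1/d}/1000)$ on the critical level.
\end{abstract}

\section{Introduction}

Let $\eta$ be a Poisson process of rate $1$ in $\BR^d$, where $d\geq2$.
The Boolean model of Gilbert \cite{Gilbert} is the union $\CC(r)$ of the balls
of radius $r$ centered at the points of $\eta$. Almost surely, $\CC(r)$ has an
unbounded component if $r$ is large, and has none if $r$ is small
(see \cite{MR}, Chapter 3).

Broman and Meester \cite{BM} studied a version of this model in which a point
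may be felt at any distance. An {\em attenuation function} is a non-increasing
function $l:(0,\infty)\to[0,\infty)$, extended by
$l(0):=\lim_{r\downarrow0}l(r)\in[0,\infty]$. It need not be bounded or
continuous, and its support may be unbounded. It generates the field
\[
\Psi(y):=\sum_{x\in\eta}l(|x-y|),\qquad y\in\BR^d,
\]
with level sets $\Psi_{\geq h}:=\{y:\Psi(y)\geq h\}$ and
$\Psi_{>h}:=\{y:\Psi(y)>h\}$.

\begin{definition}
A subset of $\BR^d$ {\em percolates} if it has an unbounded connected component.
The {\em critical level} of $\Psi$ is
\[
h_c:=\sup\{h>0:\Psi_{\geq h}\textrm{ percolates almost surely}\},
\]
where $\sup\emptyset=0$.
\end{definition}

Our purpose is to give a simpler proof of the main result on the phase
transition in \cite{BM}, which is Theorem 1.3 in the arXiv version of that paper.

\begin{theorem}[Broman and Meester]\label{thm:main}
Let $l$ be an attenuation function.
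\begin{enumerate}
\item[(i)] If $\int_1^\infty r^{d-1}l(r)\,dr<\infty$, then $h_c<\infty$.
\item[(ii)] If $\int_1^\infty r^{d-1}l(r)\,dr=\infty$, then with probability one
$\Psi$ is infinite on all of $\BR^d$. In particular $h_c=\infty$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Remark:} The proof of (i) gives more. We obtain
$h_c\leq\sum_{n\geq1}l(n^{1/d}/1000)$, and the null set outside of which higher
levels fail to percolate is the same for every $l$. See Theorem \ref{thm:bound}
and the remark preceding it.

\medskip

As noted in \cite{BM}, positivity of $h_c$ is easy when $l$ has unbounded
support. Indeed, take $r$ so large that $\CC(r)$ percolates. Since
$\CC(r)\subset\Psi_{\geq l(r)}$, we have $h_c\geq l(r)>0$. This gives their
criterion for a non-trivial phase transition.

\begin{corollary}
For $l$ with unbounded support, $0<h_c<\infty$ is equivalent to
$\int_1^\infty r^{d-1}l(r)\,dr<\infty$.
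\end{corollary}

Sufficient conditions for a Poisson field to have a finite critical level go
back to Molchanov and Stepanov \cite{MS}, and later work such as \cite{LM} refers
to \cite{MS} and \cite{BM} for this finiteness. For bounded $l$, a standard
method is to sum the field along a lattice path and estimate an exponential
moment of the sum by Campbell's theorem; see Dousse, Franceschetti, Macris,
Meester and Thiran \cite{DFMMT}, and also \cite{BY}. That moment can be infinite
when $l$ is unbounded. The proof in \cite{BM}, which is the only one we know in
the generality of Theorem \ref{thm:main}, therefore discards the lattice cells
close to a point of $\eta$, using domination by product measures \cite{LSS} to
show that few cells are lost. It then conditions on the set of discarded cells,
removes the conditioning with two stochastic domination lemmas at the price of
extra points, and bounds the field of these points by a third lemma, before
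applying Campbell's theorem to an auxiliary field.

The proof below needs none of these steps, because it makes no probabilistic
estimate on the field. By monotonicity of $l$, the field can be large at $y$ only
if, for some $n$, the $n$th nearest point of $\eta$ is much closer to $y$ than
$n^{1/d}$. This condition does not involve $l$, and it handles the singularity
and the tail of $l$ at the same time. What remains is to count chains of boxes
containing too many points. For this we use only a Poisson tail bound and the
independence of $\eta$ on disjoint sets.

The ingredients have precedents. The reduction just described is a form of the
classical fact that convolution with a radially decreasing kernel is dominated
by the Hardy--Littlewood maximal function (\cite{Stein}, Chapter III).
Freire, Popov and Vachkovskaia \cite{FPV} dominated the stable allocation of
Lebesgue measure to Poisson points by a similar union of overcrowded regions,
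and ruled out percolation by a multiscale argument; see also Gou\'er\'e
\cite{Gouere}. Counting chains according to the sizes of their members is
familiar from the Boolean model with random radii (Hall \cite{Hall}), and
keeping only well separated members of a path is a standard way to gain
independence. The contribution of this note is to observe that these simple
ideas suffice for Theorem \ref{thm:main}. No result from the works above is used
in its proof, which occupies Section \ref{sec:proof}. We do not consider the
results of \cite{BM} on continuity and on uniqueness in the plane.

\section{The condition for finiteness of $h_c$}\label{sec:proof}

We begin with some notation and the plan of the proof. Almost surely $\eta$ is
infinite and locally finite, so for every $y\in\BR^d$ we can list the distances
from $y$ to the points of $\eta$, with multiplicity, as
$\rho_1(y)\leq\rho_2(y)\leq\cdots$. Both parts of the theorem come from comparing
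the series
\begin{equation}\label{eqn:series}
\Psi(y)=\sum_{n\geq1}l(\rho_n(y))
\qquad\textrm{and}\qquad
S(c):=\sum_{n\geq1}l(cn^{1/d})
\end{equation}
term by term. Since
$\int_1^\infty l(ct^{1/d})\,dt=d\,c^{-d}\int_c^\infty r^{d-1}l(r)\,dr$,
the integral test shows that for every $c>0$,
\begin{equation}\label{eqn:test}
S(c)<\infty\quad\Longleftrightarrow\quad\int_1^\infty r^{d-1}l(r)\,dr<\infty.
\end{equation}

Let $\epsilon>0$. For an integer $n\geq1$, a {\em box of size $n$} is an open
axis-parallel cube with center in $\epsilon\BZ^d$ and side length
$3\epsilon n^{1/d}$. We call it {\em crowded} if it contains at least $n$ points
of $\eta$. Let $\CU$ be the union of the crowded boxes of all sizes. We will show
that $\CU$ does not percolate, and then that it contains $\Psi_{>S(\epsilon)}$.

\begin{lemma}\label{lemma:crowded}
If $\epsilon$ is small enough, then almost surely $\CU$ does not percolate.
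\end{lemma}

\noindent
{\bf Proof.}
Put $p:=\sqrt{e(3\epsilon)^d}$, and take $\epsilon$ so small that
\[
q:=7^d\sum_{n\geq1}n^2p^n<1.
\]
A Poisson variable $X$ with mean $\mu$ satisfies
$\BP(X\geq n)\leq\BE\binom{X}{n}=\mu^n/n!\leq(e\mu/n)^n$.
A box of size $n$ has volume $(3\epsilon)^dn$, so it is crowded with probability
at most $p^{2n}$.

Fix a box $B_0$, of size $n_0$. A {\em chain from $B_0$} is a sequence of boxes
$B_0,B_1,\ldots,B_k$, with $k\geq1$, in which consecutive boxes intersect and
non-consecutive boxes are disjoint. Write $n_i$ for the size of $B_i$, and call
the chain crowded if $B_1,\ldots,B_k$ are all crowded. Among these $k$ boxes,
those with odd index are pairwise disjoint, and so are those with even index.
One of the two families has total size at least $(n_1+\cdots+n_k)/2$. Since
disjoint boxes are crowded independently, and $p<1$,
\begin{equation}\label{eqn:chain}
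\BP(B_1,\ldots,B_k\textrm{ are all crowded})\leq p^{n_1+\cdots+n_k}.
\end{equation}

Counting the possible centers one coordinate at a time, we see that a box of
size $m$ intersects at most $(3m^{1/d}+3n^{1/d}+1)^d\leq7^dmn$ boxes of size $n$.
Hence the number of chains from $B_0$ with given sizes $n_1,\ldots,n_k$ is at
most $\prod_{i=1}^k7^dn_{i-1}n_i\leq n_0\prod_{i=1}^k7^dn_i^2$. By
\eqref{eqn:chain}, the expected number of crowded chains from $B_0$ is at most
\[
n_0\sum_{k\geq1}\ \sum_{n_1,\ldots,n_k\geq1}\ \prod_{i=1}^k7^dn_i^2p^{n_i}
=n_0\sum_{k\geq1}q^k<\infty.
\]
There are countably many boxes, so almost surely there are only finitely many
crowded chains from each of them.

Now form a graph on the crowded boxes by joining two of them when they intersect.
A shortest path between two vertices of this graph is a crowded chain, so almost
surely all its clusters are finite. The unions of the boxes in the different
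clusters then partition $\CU$ into bounded open sets. A connected subset of $\CU$
lies in one of these sets, and is therefore bounded.
\fbox{}\\

\noindent
{\bf Remark:} The choice $\epsilon=1/1000$ works in every dimension. It gives
$7^dp\leq\sqrt{0.147\,e}<0.64$ and $p<0.1$, so that
$q=7^dp\,(1+p)/(1-p)^3<0.97$.

\medskip

We can now prove the quantitative form of the first part of
Theorem \ref{thm:main}.

\begin{theorem}\label{thm:bound}
Let $\epsilon$ be as in Lemma \ref{lemma:crowded}. Almost surely, for all
attenuation functions $l$ simultaneously, $\Psi_{>S(\epsilon)}$ does not
percolate. In particular, $h_c\leq S(\epsilon)$.
\end{theorem}

\noindent
{\bf Proof.}
Suppose that $\Psi(y)>S(\epsilon)$. By \eqref{eqn:series} and the monotonicity of
$l$, there is an $n$ with $\rho_n(y)<\epsilon n^{1/d}$. The open ball of radius
$\epsilon n^{1/d}$ around $y$ then contains at least $n$ points of $\eta$. Choose
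$z\in\epsilon\BZ^d$ within $\epsilon/2$ of $y$ in each coordinate. The box of size
$n$ centered at $z$ contains this ball, so it is crowded and contains $y$. Thus
$\Psi_{>S(\epsilon)}\subset\CU$ for every $l$, and Lemma \ref{lemma:crowded}
applies.
\fbox{}\\

\noindent
{\bf Proof of Theorem \ref{thm:main}.}
Part (i) follows from Theorem \ref{thm:bound} and \eqref{eqn:test}.

For (ii), let $c$ be the radius of a ball of volume $2$. The spheres of radii
$cn^{1/d}$, $n\geq1$, around the origin $o$ divide $\BR^d$ into regions of volume
$2$, and the numbers of points of $\eta$ in these regions are i.i.d.\ with mean
$2$. By the strong law of large numbers, almost surely the first $n$ regions
contain at least $n$ points for all large $n$, that is, $\rho_n(o)\leq cn^{1/d}$.
On this event, every $y\in\BR^d$ satisfies
\[
\rho_n(y)\leq\rho_n(o)+|y|\leq2cn^{1/d}
\]
for all $n$ beyond some $N=N(y,\eta)$. Hence
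$\Psi(y)\geq\sum_{n>N}l(2cn^{1/d})$, which is infinite by \eqref{eqn:test}.
\fbox{}

\begin{thebibliography}{99}

\bibitem{BY} B. B{\l}aszczyszyn and D. Yogeshwaran,
Clustering and percolation of point processes,
{\em Electron. J. Probab.} {\bf 18} (2013); arXiv:1112.2227.

\bibitem{BM} E. Broman and R. Meester,
Phase transition and uniqueness of levelset percolation,
{\em J. Stat. Phys.} {\bf 167} (2017), 1376--1400; arXiv:1605.01275.

\bibitem{DFMMT} O. Dousse, M. Franceschetti, N. Macris, R. Meester and P. Thiran,
Percolation in the signal to interference ratio graph,
{\em J. Appl. Probab.} {\bf 43} (2006), 552--562.

\bibitem{FPV} M. V. Freire, S. Popov and M. Vachkovskaia,
Percolation for the stable marriage of Poisson and Lebesgue,
{\em Stochastic Process. Appl.} {\bf 117} (2007), 514--525; arXiv:math/0511186.

\bibitem{Gilbert} E. N. Gilbert,
Random plane networks,
{\em J. Soc. Indust. Appl. Math.} {\bf 9} (1961), 533--543.

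\bibitem{Gouere} J.-B. Gou\'er\'e,
Subcritical regimes in some models of continuum percolation,
{\em Ann. Appl. Probab.} {\bf 19} (2009), 1292--1318; arXiv:0712.3638.

\bibitem{Hall} P. Hall,
On continuum percolation,
{\em Ann. Probab.} {\bf 13} (1985), 1250--1266.

\bibitem{LM} R. Lachi\`eze-Rey and S. Muirhead,
Asymptotics for the critical level and a strong invariance principle for high
intensity shot noise fields, arXiv:2111.09180.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey,
Domination by product measures,
{\em Ann. Probab.} {\bf 25} (1997), 71--95.

\bibitem{MR} R. Meester and R. Roy,
{\em Continuum Percolation}, Cambridge University Press, 1996.

\bibitem{MS} S. A. Molchanov and A. K. Stepanov,
Percolation in random fields. II,
{\em Theoret. and Math. Phys.} {\bf 55} (1983), 592--599.

\bibitem{Stein} E. M. Stein,
{\em Singular Integrals and Differentiability Properties of Functions},
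Princeton University Press, 1970.

\end{thebibliography}

\end{document}
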